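\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Xp}{\mathcal{X}(\mathbb{R}_{>0})}
\newcommand{\step}[2]{\medskip\emph{Step #1.} #2\medskip}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title{Cluster Poisson varieties and \protect\\ quasisymmetry of positive points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a cluster Poisson variety with a cluster Donaldson--Thomas transformation. We show that at any positive real point, every cluster coordinate is exponentially small or exponentially large in the length of its $c$-vector, according to the sign of that vector. As a consequence, any two positive points are quasisymmetric to one another, uniformly over all cluster charts. This applies in particular to higher Teichm\"uller spaces.
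\end{abstract}

\tableofcontents

\section{Introduction}

A cluster Poisson variety $\mathcal{X}$ has a distinguished set $\Xp$ of positive real points, which Fock and Goncharov proposed as a generalization of Teichm\"uller space~\cite{IHES,ensembles}. For the moduli space $\mathcal{X}_{PGL_2,S}$ of framed local systems on a decorated surface~$S$, the positive points are hyperbolic structures, and the cluster coordinates are cross ratios of ideal quadrilaterals. Replacing $PGL_2$ by $PGL_m$ gives the higher Teichm\"uller spaces.

Pairs of points of $\mathcal{X}$ are the subject of the cluster symplectic double $\mathcal{D}$, which comes with a map $\pi:\mathcal{D}\rightarrow\mathcal{X}\times\mathcal{X}$~\cite{dilog}. For a surface, Allegretti~\cite{A} proved that $\mathcal{D}$ is birational to the moduli space of local systems on the doubled surface defined in~\cite{double}. The two components of $\pi$ then record the two halves of the surface. It is natural to ask how different two positive points can look when one runs through all of the cluster charts, of which there are usually infinitely many.

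For hyperbolic surfaces, the answer comes from a basic principle of Teichm\"uller theory. A quasiconformal map induces a quasisymmetric map of the circles at infinity, and such a map distorts every cross ratio by at most a fixed power. For $PGL_m$, the limit curves of Labourie~\cite{L} and of Fock and Goncharov~\cite{IHES} are the corresponding tool for the coordinates attached to ideal triangulations. When $m\geq3$, however, there are many other charts, and for a general cluster variety there is neither a group nor a circle at infinity. We prove that quasisymmetry holds nonetheless.

\begin{theorem}
\label{thm:introqs}
Let $\mathcal{X}$ be a cluster Poisson variety with a cluster Donaldson--Thomas transformation. For any $x,y\in\Xp$ there is a constant $K\geq1$ such that
\[
X(y)\leq K\max\bigl(X(x)^{K},X(x)^{1/K}\bigr)
\]
for every coordinate $X$ of every cluster chart. One constant serves for all $x,y$ in a compact set.
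\end{theorem}

The hypothesis is also known as the existence of a reddening sequence. By a theorem of Goncharov and Shen~\cite[Theorem~1.3]{GS}, it holds for $\mathcal{X}_{PGL_m,S}$ for all $m$ and all admissible surfaces~$S$. At a positive point of~$\mathcal{D}$, Theorem~\ref{thm:introqs} compares $X_i$ with $X_i\prod_jB_j^{\varepsilon_{ij}}$ in all charts at once.

The theorem follows from an estimate for a single point. Once an initial seed is fixed, each cluster coordinate has a $c$-vector, an integer vector whose nonzero entries have a common sign. Our main result says that this vector determines the order of magnitude of the coordinate everywhere on~$\Xp$.

\begin{theorem}
\label{thm:intromain}
Let $\mathcal{X}$ be as above. For every compact subset of $\Xp$ there are constants $\lambda,C>0$ such that every cluster coordinate $X$, with $c$-vector $c$, satisfies
\[
e^{-C|c|}\leq X^{\sgn(c)}\leq\frac{1}{e^{\lambda|c|}-1}
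\]
on this set. Here $|c|$ is the sum of the absolute values of the entries of $c$.
\end{theorem}

The substance is the second inequality. We prove it for an arbitrary skew-symmetric seed, with an explicit $\lambda$, at every positive point where the Donaldson--Thomas series converge (Theorem~\ref{thm:main}). Without some hypothesis it is false (Example~\ref{ex:failure}). The proof gives the same estimate on every wall of the cluster scattering diagram, including the walls outside the cluster complex. From this we obtain a strict triangle inequality for products of theta functions (Theorem~\ref{thm:theta}). We also obtain an invariant analog of Thurston's asymmetric metric~\cite{T} on~$\Xp$, and we compute the displacement of every element of the cluster modular group up to a bounded error (Theorem~\ref{thm:metric}).

For one seed at a time, the sign of a $c$-vector governs the coordinate once the initial coordinates are small enough. This is the basis of Nakanishi's tropicalization method~\cite{N}. The convergence of wall-crossing formulas near that same limit is studied in~\cite{KSanalytic}. In Theorem~\ref{thm:intromain}, by contrast, the point is arbitrary and the seed varies. The nearest precedent of this kind is Bowditch's Fibonacci growth of Markoff triples~\cite{B}, which concerns the once-punctured torus. Eventual agreement of signs for tropical points, rather than real ones, is the subject of~\cite{GN,BN}. Ishibashi~\cite{I} uses convexity on the positive locus, under the same hypothesis as ours, to prove a fixed point theorem.

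Our proof attaches to a positive point a convex function on the space containing the scattering diagram of Gross, Hacking, Keel, and Kontsevich~\cite{GHKK}. Every wall forces this function to bend by a definite amount, which refines the tropical convexity of~\cite[Section~8]{GHKK}. We follow a wall back to the places where it is created, using the attractor flow of Kontsevich and Soibelman~\cite{KSwcs}. There Reineke's theorem~\cite{R} describes the wall by representations of an acyclic quiver. The key step combines the bending with Minkowski's inequality for mixed areas. It shows that a wall violating the expected decay can only come from a rigid representation of bounded dimension.

Section~\ref{sec:ClusterVarieties} fixes notation for cluster varieties. Section~\ref{sec:Scattering} states the results on scattering diagrams and quivers that we use. The proofs occupy Section~\ref{sec:TheMainResult}.

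All exchange matrices in this paper are skew-symmetric. Our estimates concern real points, and we do not prove that they persist on a complex neighborhood of~$\Xp$.

\section{Cluster varieties}
\label{sec:ClusterVarieties}

\subsection{Cluster Poisson varieties}

Frozen indices will play no role. We therefore take a \emph{seed} to be a skew-symmetric integer matrix $(\varepsilon_{ij})_{1\leq i,j\leq n}$ together with an algebraic torus having coordinates $X_1,\dots,X_n$. Write $[a]_+=\max(a,0)$.

\begin{definition}
The \emph{mutation} of a seed at $k$ is given by
\[
\varepsilon_{ij}'=
\begin{cases}
-\varepsilon_{ij} & \mbox{if } k\in\{i,j\} \\
\varepsilon_{ij}+[\varepsilon_{ik}]_+[\varepsilon_{kj}]_+-[-\varepsilon_{ik}]_+[-\varepsilon_{kj}]_+ & \mbox{otherwise,}
\end{cases}
\]
together with $X_k'=X_k^{-1}$ and $X_i'=X_i(1+X_k^{-\sgn(\varepsilon_{ik})})^{-\varepsilon_{ik}}$ for $i\neq k$.
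\end{definition}

Fix an initial seed. From now on $\varepsilon_{ij}$ and $X_i$ refer to this seed, while $\varepsilon_{ij}^{\bi}$ and $X_i^{\bi}$ refer to a seed $\bi$ reached from it by mutations. The tori of all these seeds glue to the \emph{cluster Poisson variety}~$\mathcal{X}$, and we call the functions $X_i^{\bi}$ \emph{cluster coordinates}. The set $\Xp$ consists of the points where the $X_i$, and hence all cluster coordinates, are positive. For such a point we put $\|x\|=\max_i|\log X_i(x)|$.

Suppose a permutation $\varpi$ identifies the matrix of a seed $\bi$ with the initial matrix. Then $\varphi^*X_i=X^{\bi}_{\varpi(i)}$ defines an automorphism $\varphi$ of $\mathcal{X}$ which permutes the cluster coordinates. These automorphisms form the \emph{cluster modular group}~$\Gamma$.

\subsection{The $c$-vectors}

Let $N=\Z^n$, with basis $e_i$ and skew form $\{e_i,e_j\}=\varepsilon_{ij}$. Let $M$ be the dual lattice, with dual basis~$e_i^*$, and define $p:N\rightarrow M$ by $p(v)=\{v,\cdot\}$. For $v\in N_\R$, put $|v|=\sum_i|v_i|$ and $\deg v=\sum_iv_i$. Let $N^+$ be the set of nonzero elements of $N$ with nonnegative entries. Each $\beta\in N^+$ is a positive integer $\dv(\beta)$ times a primitive vector.

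The \emph{$c$-vectors} $c_i^{\bi}\in N$ are equal to $e_i$ in the initial seed. Under mutation at $k$ they change by
\[
c_k\mapsto-c_k,\qquad c_i\mapsto c_i+[\sgn(c_k)\varepsilon_{ik}^{\bi}]_+c_k\quad(i\neq k).
\]
This makes sense because every $c$-vector lies in $N^+$ or in $-N^+$~\cite{DWZ,GHKK}. The $c$-vectors of a seed form a basis of $N$ with $\{c_i^{\bi},c_j^{\bi}\}=\varepsilon_{ij}^{\bi}$. The dual basis consists of the \emph{$g$-vectors} $g_i^{\bi}\in M$~\cite{NZ}.

\begin{definition}
The variety $\mathcal{X}$ has a \emph{cluster Donaldson--Thomas transformation} if there is a seed whose $c$-vectors are $-e_1,\dots,-e_n$ in some order.
\end{definition}

\begin{example}
\label{ex:failure}
Take $n=4$, with $\varepsilon_{i,i+1}=2$ and $\varepsilon_{i,i+2}=0$ for $i\in\Z/4\Z$. Mutate at $1$ and $3$, then at $2$ and~$4$, and repeat. Each pair of mutations changes the sign of the matrix and preserves the condition that all four coordinates equal~$1$. The $c$-vectors being mutated have lengths $1,3,5,\dots$. So the conclusion of Theorem~\ref{thm:intromain} fails at the point $(1,1,1,1)$ of this cluster variety.
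\end{example}

\section{Scattering diagrams}
\label{sec:Scattering}

\subsection{Walls}

We use the scattering diagram with principal coefficients from~\cite{GHKK}. Its walls are invariant under translation in the coefficient directions, so we draw it in~$M_\R$.

Consider the ring $\mathbb{C}[M][[t_1,\dots,t_n]]$, in which the monomial attached to $m\in M$ is written~$A^m$. Put $\xi^v=t^vA^{p(v)}$. The word \emph{degree} will mean total degree in the $t_i$. For a primitive $\alpha\in N^+$ and a power series $f$ in $\xi^\alpha$ with constant term~$1$, define an automorphism fixing the $t_i$ by
\[
T_{\alpha,f}(A^m)=A^mf^{\langle m,\alpha\rangle}.
\]

A \emph{wall} is a closed rational polyhedral cone spanning a hyperplane $\alpha^\perp\subset M_\R$, labeled by such a series~$f$. A \emph{scattering diagram} is a collection of walls, only finitely many of which are nontrivial up to any given degree. A path transverse to the walls determines a product of automorphisms. It has a factor $T_{\alpha,f}$ for each crossing from $\alpha>0$ to $\alpha<0$ and a factor $T_{\alpha,f}^{-1}$ for each opposite crossing, with later crossings written on the left. The diagram is \emph{consistent} if this product depends only on the endpoints of the path.

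We say that $\theta\in\alpha^\perp$ is \emph{general} if it annihilates no element of $N$ outside $\Z\alpha$. Such a point lies in the relative interior of every wall containing it. Let $f_\theta$ be the product of the labels of these walls. Two diagrams are \emph{equivalent} if they have the same $f_\theta$ at all general points.

\begin{theorem}[\cite{GHKK}, Theorems~1.12 and~1.13]
\label{thm:diagram}
\mbox{}
\begin{enumerate}
\item Up to equivalence, there is a unique consistent diagram made up of the initial walls $(e_i^\perp,1+\xi^{e_i})$ and of further walls $\mathfrak{d}\subset\alpha^\perp$ satisfying $p(\alpha)\notin\mathfrak{d}$.
\item It is equivalent to a diagram, possibly with repeated walls, in which every label has the form $1+\xi^\beta$ with $\beta\in N^+$.
\end{enumerate}
\end{theorem}

At a general point $\theta\in\alpha^\perp$ we can thus write, in a unique way,
\[
f_\theta=\prod_{\beta\in\Z_{>0}\alpha}(1+\xi^\beta)^{\nu_\beta(\theta)},\qquad\nu_\beta(\theta)\in\Z_{\geq0}.
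\]

\subsection{Theta functions}

Call $Q\in M_\R$ \emph{generic} if its coordinates are linearly independent over~$\Q$.

\begin{definition}
Let $a\in M$ be nonzero. A \emph{broken line} for $a$ with generic endpoint $Q$ is a piecewise linear path $(-\infty,0]\rightarrow M_\R$ ending at~$Q$, with finitely many pieces, subject to the following rules. Each piece carries a monomial $\mathrm{const}\cdot A^a\xi^e$ and has velocity $-m$, where $m=a+p(e)$. The unbounded piece carries~$A^a$. The path bends only at general points $\theta\in\alpha^\perp$, and there the monomial is multiplied by a term of $f_\theta^{|\langle m,\alpha\rangle|}$.
\end{definition}

The \emph{theta function} $\vartheta_a$ is the sum of the final monomials of the broken lines for $a$ that end at a fixed generic point of the positive orthant. We put $\vartheta_0=1$. Then $\vartheta_a=A^aF_a(\xi^{e_1},\dots,\xi^{e_n})$, where $F_a$ is a power series with nonnegative integer coefficients and constant term~$1$.

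\begin{theorem}[\cite{GHKK}, Definition-Lemma~6.2 and Proposition~6.4]
\label{thm:product}
For nonzero $a,b\in M$ we have
\[
F_aF_b=\sum_{d\in N^+\cup\{0\}}\mathsf{m}(a,b;d)\,\xi^dF_{a+b+p(d)}.
\]
For any generic $Q$ sufficiently near $a+b+p(d)$, the integer $\mathsf{m}(a,b;d)$ is the coefficient of $A^{a+b}\xi^d$ in the sum of the products of the final monomials of a broken line for $a$ and a broken line for~$b$, both ending at~$Q$. In particular $\mathsf{m}(a,b;0)=1$.
\end{theorem}

The next statement relates these objects to cluster coordinates.

\begin{theorem}[\cite{GHKK}, Theorems~1.24, 2.13, and~4.9; \cite{FZ}, Proposition~3.13]
\label{thm:chambers}
Let $\bi$ be a seed, with $c$-vectors $c_i$ and $g$-vectors~$g_i$.
\begin{enumerate}
\item The series $F_{g_i}$ are the $F$-polynomials of $\bi$. If $a=\sum_ia_ig_i$ with $a_i\in\Z_{\geq0}$, then $F_a=\prod_iF_{g_i}^{a_i}$. For the initial seed, $F_{e_i^*}=1$.
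\item At a general point $\theta$ of the cone spanned by the $g_i$ with $i\neq k$, we have $f_\theta=1+\xi^{\sgn(c_k)c_k}$.
\item We have $X_k^{\bi}=X^{c_k}\prod_iF_{g_i}(X_1,\dots,X_n)^{\{c_k,c_i\}}$.
\end{enumerate}
\end{theorem}

We refer to the $F_{-e_i^*}$ as the \emph{Donaldson--Thomas series}. By part~1, they are polynomials whenever $\mathcal{X}$ has a cluster Donaldson--Thomas transformation.

\subsection{Quiver representations}

Let $(b_{ij})_{1\leq i,j\leq r}$ be a skew-symmetric integer matrix with $b_{ij}\geq0$ for $i<j$. Consider the quiver with $b_{ij}$ arrows $i\rightarrow j$ for each $i<j$. For complex representations $E,E'$ with dimension vectors $d,d'$, we have
\[
\dim\Hom(E,E')-\dim\Ext^1(E,E')=\chi(d,d')=\sum_id_id_i'-\sum_{i<j}b_{ij}d_id_j'.
\]
A linear function $\Theta:\Z^r\rightarrow\Z$ defines the slope $\Theta(d)/\sum_id_i$. The semistable representations of slope $\mu$ form an abelian category $\mathcal{C}_\mu$, whose simple objects are the stable ones.

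There is a projective variety parametrizing pairs $(E,w)$, where $E\in\mathcal{C}_\mu$ has dimension vector $d$ and the vector $w\in E_i$ lies in no proper subobject of $E$ in~$\mathcal{C}_\mu$. Let $Q_\mu^i\in\Z[[z_1,\dots,z_r]]$ be the series in which the coefficient of $z^d$ is the Euler characteristic of this variety.

\begin{theorem}[\cite{R}, Theorem~2.1]
\label{thm:reineke}
Define automorphisms of $\Q[[z_1,\dots,z_r]]$ by
\[
S_i(z_j)=z_j(1+z_i)^{b_{ji}},\qquad U_\mu(z_j)=z_j\prod_i(Q_\mu^i)^{b_{ji}}.
\]
Then $S_r\circ\dots\circ S_1=\prod_\mu U_\mu$, where the slopes decrease from left to right.
\end{theorem}

Suppose that $\mathcal{C}_0$ is semisimple, so that its objects are sums $\bigoplus_EE\otimes Y_E$ over the stable representations~$E$, with $Y_E$ a vector space. A vector $w$ as above is then a collection of surjections $E_i^*\rightarrow Y_E$. The pairs are therefore parametrized by products of Grassmannians, and
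\begin{equation}
\label{eq:semisimple}
Q_0^i=\prod_{E}(1+z^{\dim E})^{\dim E_i}.
\end{equation}

\section{The main result}
\label{sec:TheMainResult}

\subsection{Construction of a convex function}

Let $\mathcal{X}$ be any cluster Poisson variety. For $x\in\Xp$, write $F_a(x)\in[1,\infty]$ for the value of $F_a$ at $(X_1(x),\dots,X_n(x))$, and put
\[
W(x)=\max\Bigl(1,\ \sum_i\log F_{-e_i^*}(x)\Bigr).
\]
Fix a point $x$ at which $W=W(x)$ is finite.

By Theorem~\ref{thm:product}, the function $a\mapsto\log F_a(x)$ is subadditive. It is therefore finite, and the limit
\[
L(a)=\lim_{k\rightarrow\infty}\frac1k\log F_{ka}(x)
\]
exists. The function $L$ is subadditive and homogeneous, and $0\leq L(a)\leq W\max_i|a_i|$. Hence it extends to a continuous, convex, positively homogeneous function on~$M_\R$. Its subdifferentials
\[
\partial L(\theta)=\{H\in N_\R:\langle\cdot,H\rangle\leq L\text{ and }\langle\theta,H\rangle=L(\theta)\}
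\]
are nonempty compact convex sets, and they have a closed graph. The one-sided derivative of $L$ at $\theta$ in a direction $u$ is the maximum of $\langle u,H\rangle$ over $\partial L(\theta)$. Testing against $\pm e_i^*$ shows that
\begin{equation}
\label{eq:box}
-\log F_{-e_i^*}(x)\leq H_i\leq0\qquad\text{for all }H\in\partial L(\theta).
\end{equation}

For $H,v\in N_\R$, define
\[
\sigma_H(v)=\sum_iv_i\log X_i(x)+\{v,H\},\qquad\eta_\theta(v)=\max_{H\in\partial L(\theta)}\sigma_H(v).
\]
Since $\{v,H\}=\langle p(v),H\rangle$, the convexity of $L$ along lines gives
\begin{equation}
\label{eq:monotone}
\sigma_{H}(v)\geq\eta_\theta(v)\qquad\text{for all }s>0\text{ and }H\in\partial L(\theta+sp(v)).
\end{equation}

The following lemma measures how much $L$ must bend along a wall.

\begin{lemma}
\label{lem:bend}
Let $\alpha\in N^+$ be primitive and let $\theta\in\alpha^\perp$ be general. Put
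\[
\kappa=\sum_{\beta\in\Z_{>0}\alpha}\nu_\beta(\theta)\log\bigl(1+e^{\eta_\theta(\beta)}\bigr).
\]
Then $\kappa|\alpha|\leq W$, and $\partial L(\theta)$ contains two points differing by $\kappa\alpha$.
\end{lemma}

\begin{proof}
Use the diagram in part~2 of Theorem~\ref{thm:diagram}. Choose finitely many walls containing~$\theta$, with labels $1+\xi^{\beta_l}$. They all contain a relatively open cone $U\subset\alpha^\perp$ with $\theta\in U$.

Let $a,b\in M$ satisfy $\langle a,\alpha\rangle=-\langle b,\alpha\rangle=m>0$. Let $0\leq j_l\leq m$ be integers, put $d=\sum_lj_l\beta_l$, and suppose that $r=a+b+p(d)$ lies in~$U$. Take a generic $Q$ near $r$ with $\langle Q,\alpha\rangle<0$. The ray from $Q$ in the direction $a+p(d)$ meets $\alpha^\perp$ at a general point $Q'\in U$. Thus there is a broken line for $a$ which travels straight to~$Q'$, picks up the $\xi^d$ term of $f_{Q'}^m$, and continues straight to~$Q$. Pairing it with the straight line for~$b$, we get $\mathsf{m}(a,b;d)\geq\prod_l\binom{m}{j_l}$. Hence
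\[
F_a(x)F_b(x)\geq\prod_l\binom{m}{j_l}\,e^{\sigma_0(d)}F_r(x).
\]
Now multiply $a$, $b$, and the $j_l$ by a large integer and apply Stirling's formula. Writing $S(q)=-q\log q-(1-q)\log(1-q)$, we find
\[
L(a)+L(b)\geq L(r)+\sigma_0(d)+m\sum_lS(j_l/m).
\]
By homogeneity and continuity, this remains true for real $a$, $b$, and $j_l$ satisfying the same conditions.

Let $u\in M_\R$ satisfy $\langle u,\alpha\rangle=1$, and let $q_l\in[0,1]$. For small $s>0$, we may take $a=\theta+su$, $b=\theta-su$, and $j_l=sq_l$. Choose $H\in\partial L(\theta)$ maximizing $\sigma_H(\alpha)$. Then $L(r)\geq\langle r,H\rangle=2L(\theta)+\{d,H\}$, so
\[
\frac{L(\theta+su)+L(\theta-su)-2L(\theta)}{s}\geq\sum_l\bigl(q_l\,\eta_\theta(\beta_l)+S(q_l)\bigr).
\]
The maximum of the right side over the $q_l$ is $\kappa'=\sum_l\log(1+e^{\eta_\theta(\beta_l)})$. As $s\rightarrow0$, the left side tends to the maximum of $u$ on the difference set $D=\partial L(\theta)-\partial L(\theta)$. Therefore $\langle u,\kappa'\alpha\rangle\leq\max_Du$ whenever $\langle u,\alpha\rangle>0$. The same inequality holds for all other $u$ because $0\in D$. As $D$ is compact and convex, we conclude that $\kappa'\alpha\in D$.

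By~\eqref{eq:box}, this gives $\kappa'|\alpha|\leq W$. Letting the chosen walls exhaust all the walls through $\theta$ proves the lemma.
\end{proof}

\subsection{Proof of the main theorem}

We first record an inequality from plane geometry. Let $V$ be a real plane with an area form $\{\cdot,\cdot\}$. Let $\alpha_1,\dots,\alpha_r$ be vectors in an open half-plane, ordered so that $\{\alpha_i,\alpha_j\}\geq0$ for $i<j$. Given a compact convex set $P\subset V$, put
\[
h(v)=\max_{w\in P}\{v,w\},\qquad h_i=h(\alpha_i),\qquad I_+=\{i:h_i>0\}.
\]

\begin{lemma}
\label{lem:minkowski}
Let $\delta>0$. Suppose that for each $i\in I_+$, the face of $P$ on which $\{\alpha_i,\cdot\}$ is maximal contains two points differing by $(1+\delta)\sum_jh_j\alpha_j$, where the sum is over the $j$ with $\alpha_j$ proportional to~$\alpha_i$. Let $d\in\R_{\geq0}^r$, and suppose that $\gamma=\sum_id_i\alpha_i$ satisfies $h(-\gamma)<0$. Then $d_i>0$ for some $i\in I_+$, and
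\[
\sum_id_i^2-\sum_{i<j}\{\alpha_i,\alpha_j\}d_id_j\ \geq\ \frac{\delta}{1+\delta}\sum_{i\in I_+}d_i^2+\sum_{i\notin I_+}d_i^2.
\]
\end{lemma}

\begin{proof}
The first assertion follows from $\sum_id_ih_i\geq h(\gamma)\geq-h(-\gamma)>0$.

Let $P'$ be the convex hull of $P$ and the origin. Its support function is $[h]_+$. Joining the origin to the segments in the hypothesis gives triangles in $P'$ with disjoint interiors, one for each direction occurring in~$I_+$. Adding their areas, we obtain
\[
2\Area(P')\geq(1+\delta)\sum_{i\in I_+}h_i^2.
\]
Let $\Pi$ be the convex polygon, possibly degenerate, with successive edges $d_1\alpha_1,\dots,d_r\alpha_r,-\gamma$. Then $2\Area(\Pi)=\sum_{i<j}\{\alpha_i,\alpha_j\}d_id_j$. Twice the mixed area of $P'$ and $-\Pi$ is the sum of the values of $[h]_+$ on these edges. Since $h(-\gamma)<0$, this sum equals $\sum_{i\in I_+}d_ih_i$. Minkowski's inequality says that the square of the mixed area is at least the product of the areas. Combining it with the Cauchy--Schwarz inequality gives
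\[
\sum_{i\in I_+}d_i^2\sum_{i\in I_+}h_i^2\ \geq\ \Bigl(\sum_{i\in I_+}d_ih_i\Bigr)^2\ \geq\ (1+\delta)\sum_{i\in I_+}h_i^2\ \sum_{i<j}\{\alpha_i,\alpha_j\}d_id_j.
\]
Dividing by $(1+\delta)\sum_{i\in I_+}h_i^2$ yields the result.
\end{proof}

We now fix the constants
\[
R=4W,\qquad\tau=\frac{e^{-W}}{4},\qquad\delta=\frac{\tau}{2W},\qquad\lambda=\frac{e^{-W}}{48W^2}.
\]
They are chosen so that
\begin{equation}
\label{eq:constants}
\lambda R\leq\tau,\qquad R(1+1/\delta)\leq1/\lambda,\qquad\log(1+e^{\eta})\geq\eta+2\tau\quad\text{for }\eta\leq W.
\end{equation}
Let $\beta\in N^+$ and let $\theta\in\beta^\perp$ be general. We call the pair $(\theta,\beta)$ \emph{active} if $\eta_\theta(\beta)+\lambda|\beta|>0$.

\begin{proposition}
\label{prop:active}
If $(\theta,\beta)$ is active and $\nu_\beta(\theta)>0$, then $\dv(\beta)$ divides $\nu_\beta(\theta)$ and $|\beta|\leq R$.
\end{proposition}

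\begin{proof}
We use induction on $k=|\beta|$. The argument has four steps. The first reduces the problem to a point where walls meet, and the second attaches a quiver to that point. The third verifies the hypotheses of Lemma~\ref{lem:minkowski}, and the fourth applies the lemma to representations of the quiver.

\step{1}{Reduction to a single jump}

Put $\theta_s=\theta+sp(\beta)$ for $s\geq0$. These points lie in~$\beta^\perp$. An element of $N$ not proportional to $\beta$ annihilates at most one of them, so all but countably many are general. Only finitely many walls contribute to~$\nu_\beta$. Hence $\nu_\beta(\theta_s)$ is a step function of~$s$, with finitely many jumps, all at points that are not general.

For large $s$, the point $\theta_s$ lies in none of the finitely many closed walls that matter in degree $\leq k$ and do not contain~$p(\beta)$. By part~1 of Theorem~\ref{thm:diagram}, $\nu_\beta(\theta_s)$ is then $1$ if $\beta$ is some $e_i$, and $0$ otherwise.

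We will prove the following claim: \emph{every jump is a multiple of $\dv(\beta)$, and there are no jumps unless $|\beta|\leq1/\lambda$.}

Granting the claim, $\nu_\beta(\theta)$ is a positive multiple of $\dv(\beta)$, and $|\beta|\leq1/\lambda$. Since $(\theta,\beta)$ is active, it follows that $\eta_\theta(\beta)>-1$. Lemma~\ref{lem:bend} then gives
\[
W\geq\frac{\nu_\beta(\theta)}{\dv(\beta)}\,|\beta|\log(1+e^{-1})\geq\frac{|\beta|}{4},
\]
so $|\beta|\leq R$, as required.

\step{2}{The quiver attached to a jump}

Let $\omega=\theta_{s_0}$, with $s_0>0$, be a point where a jump occurs, and let $\Lambda\subset N$ be its annihilator. This lattice has rank at least two. Any $v\in\Lambda$ with $\{\beta,v\}=0$ also annihilates~$\theta$, and so is proportional to~$\beta$. Hence $V=\Lambda_\R$ is a plane on which $\{\cdot,\cdot\}$ is nondegenerate. Put $\Lambda^+=\Lambda\cap N^+$.

For $\beta'\in\Lambda^+$, the points $\omega\pm sp(\beta')$ are general for all but countably many~$s$. Let $\nu_{\beta'}^{\pm}$ be the value of $\nu_{\beta'}$ at these points for small $s>0$. The jump we must compute is $\nu_\beta^--\nu_\beta^+$.

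Work modulo terms of degree greater than~$k$. Take a small circle around $\omega$ in the plane $\omega+p(V)$. It meets only walls containing~$\omega$, and these are normal to elements of~$\Lambda^+$. Split the circle into two arcs running from a point where all of $\Lambda^+$ is positive to a point where all of $\Lambda^+$ is negative. We have $\langle\omega+p(v),\alpha\rangle=\{v,\alpha\}$ for $\alpha\in\Lambda$. So one arc crosses the rays $\omega+\R_{>0}p(\alpha)$, meeting the ray for $\alpha$ before the ray for $\alpha'$ when $\{\alpha,\alpha'\}>0$. The other crosses the rays $\omega-\R_{>0}p(\alpha)$, in the reverse order. By consistency, the two arcs give the same automorphism~$g$.

Let $G_+$, $G_0$, and $G_-$ be the groups of automorphisms which fix the $t_i$ and multiply each $A^m$ by a series $1+\sum_vu_v\xi^v$, with $v\in\Lambda^+$ subject to $\{v,\beta\}>0$, $\{v,\beta\}=0$, and $\{v,\beta\}<0$, respectively. A factorization $g=g_+g_0g_-$ into elements of these groups is unique, as one sees degree by degree. The second arc provides such a factorization. If $\alpha_0=\beta/\dv(\beta)$, its middle term is
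\begin{equation}
\label{eq:middle}
g_0=T_{\alpha_0,f},\qquad f=\prod_{\beta'\in\Z_{>0}\alpha_0}(1+\xi^{\beta'})^{\nu_{\beta'}^-}.
\end{equation}

We will compute $g_0$ again from the first arc. For $H\in\partial L(\omega)$, define $w_H\in V$ by
\[
\{v,w_H\}=\sigma_H(v)+\lambda\deg v\qquad(v\in V).
\]
The points $w_H$ form a compact convex set $P$ with support function $h(v)=\eta_\omega(v)+\lambda\deg v$. For each $\beta'\in\Lambda^+$ with $|\beta'|<k$ and $\nu_{\beta'}^+>0$, we introduce pairs $(\alpha_i,\zeta_i)\in\Lambda^+\times\mathbb{C}^*$ as follows.
\begin{enumerate}
\item Suppose $h(\beta')>0$. By~\eqref{eq:monotone}, the pair $(\omega+sp(\beta'),\beta')$ is active. The induction hypothesis shows that $|\beta'|\leq R$ and that $\dv(\beta')$ divides~$\nu_{\beta'}^+$. We take $\nu_{\beta'}^+/\dv(\beta')$ copies of $(\beta',1)$.
\item Suppose $h(\beta')\leq0$. Write $\beta'=l\alpha$ with $\alpha$ primitive, and factor $1+\xi^{\beta'}=\prod_\zeta(1+\zeta\xi^\alpha)$ over the $l$ solutions of $(-\zeta)^l=-1$. We take $\nu_{\beta'}^+$ copies of each $(\alpha,\zeta)$.
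\end{enumerate}
Number the pairs so that $b_{ij}=\{\alpha_i,\alpha_j\}\geq0$ for $i<j$. In the notation of Lemma~\ref{lem:minkowski}, the set $I_+$ indexes exactly the pairs of the first kind. Put
\[
\bar S_i(A^m)=A^m(1+\zeta_i\xi^{\alpha_i})^{\langle m,\alpha_i\rangle}.
\]
The factors of degree exactly $k$ are central in our truncation. Thus the first arc expresses $g$ as the product of these factors with $\bar S_r\circ\dots\circ\bar S_1$. If the $\alpha_i$ did not span~$V$, all the factors would commute, and uniqueness of the factorization would give $\nu_\beta^-=\nu_\beta^+$. So they span~$V$.

Apply Theorem~\ref{thm:reineke} to the matrix $(b_{ij})$, with
\[
\Theta(d)=\{\gamma(d),\beta\},\qquad\gamma(d)=\sum_id_i\alpha_i.
\]
Let $\bar Q_\mu^i$ be the result of substituting $z_j=\zeta_j\xi^{\alpha_j}$ in~$Q_\mu^i$, and put $\bar U_\mu(A^m)=A^m\prod_i(\bar Q_\mu^i)^{\langle m,\alpha_i\rangle}$. We claim that
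\[
\bar S_r\circ\dots\circ\bar S_1=\prod_\mu\bar U_\mu.
\]
The substitution intertwines $S_i$ with $\bar S_i$ and $U_\mu$ with~$\bar U_\mu$, so the two sides agree on each $A^{p(\alpha_j)}$. Each side multiplies $A^m$ by a series whose logarithm is a linear function of~$m|_V$. The $p(\alpha_j)|_V$ span~$V^*$, and the claim follows.

Since $\bar U_\mu$ lies in $G_+$, $G_0$, or $G_-$ according to the sign of~$\mu$, we conclude that
\begin{equation}
\label{eq:middle2}
g_0=\bar U_0\circ\bigl(T_{\alpha_0,1+\xi^\beta}\bigr)^{\nu_\beta^+}.
\end{equation}

\step{3}{The edges of $P$}

The pair $(\theta,\beta)$ is active, so~\eqref{eq:monotone} gives $\sigma_H(\beta)+\lambda|\beta|>0$ for every $H\in\partial L(\omega)$. In other words, $h(-\beta)<0$.

Next let $\alpha$ be the primitive vector in the direction of some $\alpha_i$ with $i\in I_+$. Put
\[
e=\sum_j\log\bigl(1+e^{\eta_\omega(\alpha_j)}\bigr)\alpha_j,
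\]
where the sum is over the $j$ with $\alpha_j$ proportional to~$\alpha$. Apply Lemma~\ref{lem:bend} at a general point $\omega+sp(\alpha)$ with $s>0$ small. By~\eqref{eq:monotone}, we have $\eta_{\omega+sp(\alpha)}(\alpha)\geq\eta_\omega(\alpha)$, so the vector $\kappa\alpha$ of that lemma is at least as long as~$e$. Hence $\partial L(\omega+sp(\alpha))$ contains points $H_s$ and $H_s+e$. Moreover $\sigma_{H_s}(\alpha)\geq\eta_\omega(\alpha)$, again by~\eqref{eq:monotone}.

Let $s\rightarrow0$ along a sequence for which $H_s$ converges to some~$H$. Then $H$ and $H+e$ lie in $\partial L(\omega)$, and $\sigma_H(\alpha)=\eta_\omega(\alpha)$. Since $w_{H+e}=w_H+e$, the face of $P$ on which $\{\alpha,\cdot\}$ is maximal contains two points differing by~$e$.

By~\eqref{eq:box} we have $|e|\leq W$, so $\eta_\omega(\alpha_j)\leq W$ for each $j$ in the sum. Also $\lambda|\alpha_j|\leq\lambda R\leq\tau$, and therefore $h_j\leq W+\tau\leq2W$. Now~\eqref{eq:constants} gives
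\[
\log\bigl(1+e^{\eta_\omega(\alpha_j)}\bigr)\geq\eta_\omega(\alpha_j)+2\tau\geq h_j+\tau\geq(1+\delta)h_j.
\]
Since faces are convex, $P$ satisfies the hypothesis of Lemma~\ref{lem:minkowski}.

\step{4}{Stable representations}

Let $d$ be a nonzero dimension vector with $\Theta(d)=0$. Then $\gamma(d)$ is a positive multiple of~$\beta$, so $h(-\gamma(d))<0$. Lemma~\ref{lem:minkowski} gives
\begin{equation}
\label{eq:tits}
\chi(d,d)\geq\frac{\delta}{1+\delta}\sum_{i\in I_+}d_i^2+\sum_{i\notin I_+}d_i^2,
\end{equation}
and the first sum on the right is positive.

If $d$ is the dimension vector of a stable $E\in\mathcal{C}_0$, then $\chi(d,d)=1-\dim\Ext^1(E,E)$. So~\eqref{eq:tits} forces $\Ext^1(E,E)=0$. It also shows that $d$ is supported on~$I_+$ and that $\sum_id_i^2\leq1+1/\delta$. In particular
\begin{equation}
\label{eq:bounded}
|\gamma(d)|\leq R(1+1/\delta)\leq1/\lambda.
\end{equation}
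Let $E'\in\mathcal{C}_0$ be another stable representation, not isomorphic to~$E$, with dimension vector~$d'$. There are no nonzero maps between $E$ and~$E'$, and $\chi(d,d')=\chi(d',d)$ because $\{\gamma(d),\gamma(d')\}=0$. Applying~\eqref{eq:tits} to $d+d'$, we get
\[
0<\chi(d+d',d+d')=2-2\dim\Ext^1(E,E').
\]
Thus all extensions between stable objects split, and $\mathcal{C}_0$ is semisimple.

We may therefore use~\eqref{eq:semisimple}. Since $\zeta_i=1$ for $i\in I_+$, it gives
\[
\bar U_0(A^m)=A^m\prod_E\bigl(1+\xi^{\gamma(\dim E)}\bigr)^{\langle m,\gamma(\dim E)\rangle}.
\]
Comparing the exponents of $1+\xi^\beta$ in~\eqref{eq:middle} and~\eqref{eq:middle2}, we find
\[
\nu_\beta^--\nu_\beta^+=\dv(\beta)\cdot\#\{E\in\mathcal{C}_0\text{ stable}:\gamma(\dim E)=\beta\},
\]
where representations are counted up to isomorphism. Together with~\eqref{eq:bounded}, this proves the claim of Step~1.
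\end{proof}

We can now prove the estimate in its general form.

\begin{theorem}
\label{thm:main}
Let $\mathcal{X}$ be any cluster Poisson variety. Let $x\in\Xp$ be a point with $W=W(x)<\infty$, and put $\lambda=e^{-W}/(48W^2)$.
\begin{enumerate}
\item If $\theta\in\beta^\perp$ is general and $\nu_\beta(\theta)>0$, then $1+e^{-\eta_\theta(\beta)}\geq e^{\lambda|\beta|}$.
\item Let $X$ be a cluster coordinate with $c$-vector $c$, and put $Y=X(x)^{\sgn(c)}$. Then
\[
1+Y^{-1}\geq e^{\lambda|c|},\qquad\log(1+Y)\leq W,\qquad|\log Y|\leq\bigl(\|x\|+W\max_{i,j}|\varepsilon_{ij}|\bigr)|c|.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\eta=\eta_\theta(\beta)$. Part~1 is equivalent to
\begin{equation}
\label{eq:key}
\log(1+e^\eta)\geq\eta+\lambda|\beta|.
\end{equation}
If $(\theta,\beta)$ is not active, the right side is at most zero. If it is active, then $\lambda|\beta|\leq\tau$ by Proposition~\ref{prop:active}, and $\eta\leq W$ by Lemma~\ref{lem:bend}. So~\eqref{eq:key} follows from~\eqref{eq:constants}.

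For part~2, let $X=X_k^{\bi}$ and put $H=\sum_i\log F_{g_i}(x)\,c_i$, in the notation of Theorem~\ref{thm:chambers}. By part~1 of that theorem, $L$ agrees with $\langle\cdot,H\rangle$ on the cone spanned by the~$g_i$. This cone has full dimension, so $H\in\partial L(\theta)$ at each of its points. By part~3, we have $\log X(x)=\sigma_H(c_k)$. The third inequality now follows from~\eqref{eq:box}.

Finally, put $\beta=\sgn(c_k)c_k$, and let $\theta$ be a general point of the facet opposite~$g_k$. Then $\nu_\beta(\theta)=1$ by part~2 of Theorem~\ref{thm:chambers}, and $\log Y=\sigma_H(\beta)\leq\eta_\theta(\beta)$. The first inequality follows from part~1 of the present theorem, and the second from Lemma~\ref{lem:bend}.
\end{proof}

If $\mathcal{X}$ has a cluster Donaldson--Thomas transformation, the $F_{-e_i^*}$ are polynomials. There is then a constant $C_0$ such that
\begin{equation}
\label{eq:W}
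W(x)\leq C_0(1+\|x\|)\qquad\text{for all }x\in\Xp.
\end{equation}
So Theorem~\ref{thm:main} implies Theorem~\ref{thm:intromain}.

\begin{proof}[Proof of Theorem~\ref{thm:introqs}]
Take the constants of Theorem~\ref{thm:intromain} for a compact set containing $x$ and~$y$, with $C\geq\lambda$. Put $D=(1-e^{-\lambda})^{-1}$, so that $e^{-C|c|}\leq X^{\sgn(c)}\leq De^{-\lambda|c|}$ at both points. If $c$ is positive, then $X(y)\leq De^{-\lambda|c|}\leq DX(x)^{\lambda/C}$. If $c$ is negative, then $X(y)\leq e^{C|c|}\leq(DX(x))^{C/\lambda}$. Hence we can take $K=\max(C/\lambda,D^{C/\lambda})$.
\end{proof}

\subsection{Two consequences}

One may think of $L(a)$ as the length at $x$ of the lamination~$a$. The terms of the product $\vartheta_a\vartheta_b$ then play the role of resolutions of the crossings of $a$ and~$b$. Positivity alone shows that no resolution is longer than $a$ and $b$ together. Our first consequence says that the loss of length is at least proportional to the degree of the term.

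\begin{theorem}
\label{thm:theta}
Let $x$ and $\lambda$ be as in Theorem~\ref{thm:main}. If $\mathsf{m}(a,b;d)\neq0$, then
\[
L(a+b+p(d))+\log X^d(x)\leq L(a)+L(b)-\lambda|d|.
\]
\end{theorem}

\begin{proof}
Consider a piece of a broken line for $a$ which carries a multiple of $A^a\xi^e$, and put $m=a+p(e)$. We show that at the final point $\theta$ of this piece,
\begin{equation}
\label{eq:line}
\langle m,H\rangle+\sigma_0(e)+\lambda|e|\leq L(a)\qquad\text{for all }H\in\partial L(\theta).
\end{equation}
For the unbounded piece this follows from the definition of $\partial L$.

Suppose that~\eqref{eq:line} holds and that the line bends at $\theta\in\alpha^\perp$. Put $l=|\langle m,\alpha\rangle|$. The next piece has $e'=e+\sum_\beta j_\beta\beta$ with $0\leq j_\beta\leq l\nu_\beta(\theta)$, and $m'=a+p(e')$. By Lemma~\ref{lem:bend}, there are $H_+,H_-\in\partial L(\theta)$ with $\langle m,H_+-H_-\rangle=l\kappa$. By~\eqref{eq:key},
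\[
\sum_\beta j_\beta\bigl(\sigma_{H_-}(\beta)+\lambda|\beta|\bigr)\leq l\kappa.
\]
Adding this to~\eqref{eq:line} for $H_+$ gives $\langle m',H_-\rangle+\sigma_0(e')+\lambda|e'|\leq L(a)$. The next piece ends at $\theta-sm'$ for some $s>0$. By convexity, $\langle m',H\rangle\leq\langle m',H_-\rangle$ for all $H\in\partial L(\theta-sm')$. This proves~\eqref{eq:line} by induction.

Now put $r=a+b+p(d)$. For each generic $Q$ near~$r$, there are broken lines for $a$ and $b$ which end at $Q$ and whose final exponents $e$ add up to~$d$. Adding the two inequalities~\eqref{eq:line}, we get
\[
\langle r,H\rangle+\sigma_0(d)+\lambda|d|\leq L(a)+L(b)\qquad\text{for }H\in\partial L(Q).
\]
Finally, $\langle r,H\rangle=L(Q)+\langle r-Q,H\rangle$ tends to $L(r)$ as $Q\rightarrow r$, by~\eqref{eq:box}.
\end{proof}

For the second consequence, put $\ell_X=\log(e+X)$ for each cluster coordinate~$X$. By analogy with Thurston's metric, define
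\[
\rho(x,y)=\sup_X\,\log\frac{\ell_X(y)}{\ell_X(x)},
\]
where $X$ runs over all cluster coordinates. This definition involves no initial seed. For $\varphi\in\Gamma$ given by a seed~$\bi$, put $\|\varphi\|=\max_k|c_k^{\bi}|$.

\begin{theorem}
\label{thm:metric}
Suppose that $\mathcal{X}$ has a cluster Donaldson--Thomas transformation. Then $\rho$ is a finite, $\Gamma$-invariant asymmetric metric on~$\Xp$. For $x$ in a compact set,
\[
\rho(x,y)=\log(1+\|y\|)+O(1),\qquad\rho(x,\varphi x)=\log\|\varphi\|+O(1),
\]
uniformly in $y\in\Xp$ and $\varphi\in\Gamma$.
\end{theorem}

\begin{proof}
Invariance and the triangle inequality are immediate. If $\rho(x,y)\leq0$, then $X(y)\leq X(x)$ for all~$X$. Since $X_i$ and $X_i^{-1}$ are both cluster coordinates, this forces $x=y$.

Let $X$ have $c$-vector~$c$. We use Theorem~\ref{thm:main} and~\eqref{eq:W}, writing $C_1$ for a constant that depends only on the initial seed. If $c$ is positive, then $\ell_X(x)\geq1$ and $\ell_X(y)\leq1+W(y)\leq C_1(1+\|y\|)$. If $c$ is negative, then $\ell_X(x)\geq\lambda|c|$ and $\ell_X(y)\leq C_1(1+\|y\|)|c|$. This proves that $\rho$ is finite and gives the upper bound in the first formula. The lower bound comes from the coordinates~$X_i^{\pm1}$.

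Finally, $\|\varphi x\|=\max_k|\log X_k^{\bi}(x)|$. By Theorem~\ref{thm:intromain}, this lies between $\lambda\|\varphi\|-\log2$ and $C\|\varphi\|$. So the second formula follows from the first.
\end{proof}

In particular, the stable translation length $\lim_m\rho(x,\varphi^mx)/m$ of any $\varphi\in\Gamma$ is the exponential growth rate of the $c$-vectors of its powers. These are large-scale statements, and we have not shown that $\rho$ is continuous for the usual topology of~$\Xp$.

\begin{thebibliography}{99}

\bibitem{A} D.G.L. Allegretti, \emph{The cluster symplectic double and moduli spaces of local systems}, arXiv preprint (2015).

\bibitem{B} B.H. Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. \textbf{77} (1998).

\bibitem{BN} A. Burcroff and S. Neville, \emph{Eventual sign coherence}, arXiv:2605.12865.

\bibitem{DWZ} H. Derksen, J. Weyman, and A. Zelevinsky, \emph{Quivers with potentials and their representations II: applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010).

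\bibitem{IHES} V.V. Fock and A.B. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006).

\bibitem{ensembles} V.V. Fock and A.B. Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem{dilog} V.V. Fock and A.B. Goncharov, \emph{The quantum dilogarithm and representations of quantum cluster varieties}, Invent. Math. \textbf{175} (2009).

\bibitem{double} V.V. Fock and A.B. Goncharov, \emph{Symplectic double for moduli spaces of $G$-local systems on surfaces}, Adv. Math. \textbf{300} (2016).

\bibitem{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: coefficients}, Compos. Math. \textbf{143} (2007).

\bibitem{GN} M. Gekhtman and T. Nakanishi, \emph{Asymptotic sign coherence conjecture}, Exp. Math. \textbf{31} (2022).

\bibitem{GS} A. Goncharov and L. Shen, \emph{Donaldson--Thomas transformations of moduli spaces of $G$-local systems}, Adv. Math. \textbf{327} (2018); arXiv:1602.06479.

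\bibitem{GHKK} M. Gross, P. Hacking, S. Keel, and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem{I} T. Ishibashi, \emph{Fixed point theorem for cluster modular groups}, arXiv:2603.14338.

\bibitem{KSwcs} M. Kontsevich and Y. Soibelman, \emph{Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry}, in Homological Mirror Symmetry and Tropical Geometry, Springer (2014).

\bibitem{KSanalytic} M. Kontsevich and Y. Soibelman, \emph{Analyticity and resurgence in wall-crossing formulas}, Lett. Math. Phys. \textbf{112} (2022).

\bibitem{L} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006).

\bibitem{N} T. Nakanishi, \emph{Tropicalization method in cluster algebras}, arXiv:1110.5472.

\bibitem{NZ} T. Nakanishi and A. Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. \textbf{565} (2012).

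\bibitem{R} M. Reineke, \emph{Poisson automorphisms and quiver moduli}, J. Inst. Math. Jussieu \textbf{9} (2010); arXiv:0804.3214.

\bibitem{T} W.P. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\end{thebibliography}

\end{document}
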